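# Completeness of the Diffeomorphic Scalar Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the diffeomorphic scalar duality of de Rham and Tolley accounts for every tree-level equivalence between scalar theories with second-order equations of motion. In Minkowski spacetime of dimension $d\ge3$, two such theories, analytic about a vacuum, have the same tree-level $S$-matrix if and only if they are related by a duality. Once normalised, this duality is unique, and it is a convergent transformation. To prove this we solve the integrability condition of the duality in closed form. We then show that each theory is dual to exactly one normal form, in which the kinetic braiding function is absent, and that the amplitudes fix all remaining couplings. As a consequence, finitely many differential identities on a Lagrangian decide whether all of its tree amplitudes vanish. In the presence of gravity the integrability condition can be dropped: the known family of Einstein–Cartan theories is closed under invertible transformations with six free functions instead of one.

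## 1 Introduction

A scalar Lagrangian contains more information than any scattering experiment can recover. In an effective field theory (EFT) the surplus is usually removed order by order with field redefinitions, at the cost of generating operators with ever more derivatives. This procedure is poorly suited to the generalised Galileons [2–4], whose defining property is that their equations of motion are of second order. In $d$ dimensions they are specified by $d$ functions of $\phi$ and $X=-\frac12(\partial\phi)^2$, and a generic derivative redefinition takes us out of the class. It is natural to ask which of these theories are physically distinct.

A first identification between them is the Galileon duality [5, 6], later applied to generalised Galileons [7] and extended to DBI-Galileons [8]. Recently de Rham and Tolley [1] found a much larger family, the *diffeomorphic scalar duality*,

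$$
\tilde x^\mu=x^\mu+G(\phi,X)\,\partial^\mu\phi,\qquad \tilde\phi(\tilde x)=\chi(\phi,X),\qquad \tilde\partial_\mu\tilde\phi=\Omega(\phi,X)\,\partial_\mu\phi . \tag{1.1}
$$

They showed that it preserves both the second-order class and the $S$-matrix. The three functions obey a nonlinear integrability condition, which they solved perturbatively in general and exactly for $\Omega=\Omega(X)$. Their result is a sufficient condition for two theories to be equivalent.

In this work we prove that it is also necessary. For second-order theories of one scalar in $d\geq3$, massive or massless, with Lagrangians analytic about the vacuum,

$$
\boxed{\ \text{same tree-level }S\text{-matrix}\quad\Longleftrightarrow\quad\text{related by exactly one normalised duality (1.1).}\ }
$$

Here "normalised" means $\tilde\phi=\phi$ at linear order. We also give one representative of each equivalence class, and a test for triviality of the $S$-matrix that requires neither amplitudes nor the solution of a differential equation.

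The closest earlier classification is that of Kampf and Novotný [9]. They sorted the pure Galileons in $d=3,4$, which have finitely many couplings, into duality orbits and related these to tree amplitudes. Redundancies among shift-symmetric operators of low dimension were worked out in [10]. More generally, the correspondence between operators and contact amplitudes [11] allows theories with equal amplitudes to be matched order by order. It gives no control over the number of derivatives in the redefinition, or over convergence. Our result is that between second-order theories the matching can always be done by a finite map involving only first derivatives.

Several of our tools are classical. Contact transformations act on Monge–Ampère equations and their variational principles [12], and the Galileon duality has been recognised as such a transformation [13]. The generating function of Section 3 is adapted from Hamiltonian mechanics [14], and the convergence proof follows the usual treatment of Briot–Bouquet equations [15].

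Section 2 reviews the second-order theories and encodes each in $d$ one-forms on the $(\phi,X)$ plane. Section 3 gives the general duality and its action on these forms. The normal form is constructed in Section 4, and completeness and its consequences follow in Section 5. Section 6 enlarges the gravitational duality. The two appendices contain the proofs of convergence and of the independence of the on-shell vertices.

## 2 Second-Order Scalar Theories

### 2.1 Generalised Galileons

We use the mostly plus signature and take $d\ge3$. With $\Pi^\mu{}_\nu=\partial^\mu\partial_\nu\phi$, define

$$
\det(1+t\Pi)=\sum_n t^n\sigma_n,\qquad \operatorname{adj}(1+t\Pi)=\sum_n t^nT_n,\qquad \mathcal G_n=-\tfrac12\,T_n^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi . \tag{2.1}
$$

Thus $\mathcal G_0=X$, $\mathcal G_d=0$, and $\mathcal G_n$ is the Galileon with $n+2$ fields. The general second-order action [3], in the form given in eq. (4.1) of [1], is a combination of $\sigma_n$, $\mathcal G_n$ and $T_n^{\mu\nu}\partial_\mu X\partial_\nu\phi$ with coefficients depending on $(\phi,X)$.

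This list is redundant [3]. From $T_n=\sigma_n-\Pi T_{n-1}$ and $\partial X=-\Pi\,\partial\phi$ we have $T_{n-1}^{\mu\nu}\partial_\mu X\partial_\nu\phi=2(X\sigma_n-\mathcal G_n)$. Together with $\partial_\mu T_n^{\mu\nu}=0$ and $\operatorname{tr}(T_{n-1}\Pi)=n\sigma_n$, this gives, for any $h(\phi,X)$,

$$
\partial_\mu\big(h\,T_{n-1}^{\mu\nu}\partial_\nu\phi\big)=(nh+2Xh_{,X})\,\sigma_n-2h_{,X}\,\mathcal G_n-2h_{,\phi}\,\mathcal G_{n-1}. \tag{2.2}
$$

For $n\ge1$ the operator $n+2X\partial_X$ multiplies $X^j$ by $n+2j$, so it is invertible on convergent power series. Up to a total derivative, every second-order Lagrangian is therefore

$$
\mathcal L=-V(\phi)+\sum_{n=0}^{d-1}f_n(\phi,X)\,\mathcal G_n . \tag{2.3}
$$

Throughout, a *theory* means a Lagrangian (2.3) whose functions are real analytic near $\phi=X=0$, with

$$
V=\tfrac12m^2\phi^2+O(\phi^3),\qquad m^2\ge0,\qquad f_0(0,0)=1 . \tag{2.4}
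$$

We write $P=Xf_0-V$ for the part without second derivatives. The function $f_1$ describes kinetic braiding [16].

### 2.2 Reduction to One-Forms

Consider Lorentz-invariant configurations $\phi(\tau)$, with $\tau=\sqrt{-x^2}$. For these,

$$
\partial_\mu\phi=\kappa\,x_\mu,\qquad \kappa=-\dot\phi/\tau,\qquad X=\tfrac12\dot\phi^2 .
$$

The matrix $\Pi$ has $x$ as an eigenvector and equals $\kappa$ on its orthogonal complement, so $\mathcal G_n=\binom{d-1}{n}\kappa^nX$. The reduced Lagrangian and its energy $H=\dot\phi L_{,\dot\phi}-L$ are

$$
L=\tau^{d-1}\Big[-V+\sum_n\tbinom{d-1}{n}\kappa^nXf_n\Big],\qquad H=\tau^{d-1}\Big[V+\sum_n\tbinom{d-1}{n}\kappa^nXh_n\Big],
$$

where $h_n=(n+1+2X\partial_X)f_n$.

Let $\mathcal E=\delta S/\delta\phi$. For an invariant variation, the current in $\delta\mathcal L=\mathcal E\,\delta\phi+\partial_\mu j^\mu$ is invariant, so $\tau^{d-1}\partial_\mu j^\mu$ is a total $\tau$-derivative. Hence $\tau^{d-1}\mathcal E$ is the Euler–Lagrange expression of $L$, and

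$$
\tau^{d-1}\mathcal E\,\mathrm d\phi=-\mathrm dH-L_{,\tau}\,\mathrm d\tau .
$$

Using $\mathrm d\tau/\tau=-\kappa\,\mathrm d\phi/(2X)$ and $\mathrm d\dot\phi/\dot\phi=\mathrm dX/(2X)$, and collecting powers of $\kappa$, we find

$$
\mathcal E\,\mathrm d\phi=\sum_{n=0}^{d-1}\tbinom{d-1}{n}\kappa^n\,\psi_n , \tag{2.5}
$$

where

$$
\begin{aligned}
\psi_0&=-\mathrm d\rho,\qquad \rho=V+Xh_0=2XP_{,X}-P,\\
\psi_n&=-X\,\mathrm dh_n-\tfrac{n+2}{2}\,h_n\,\mathrm dX+\tfrac n2\,(h_{n-1}+f_{n-1})\,\mathrm d\phi\qquad(n\ge1).
\end{aligned} \tag{2.6}
$$

At a given point $(\phi,X)$ with $X>0$, the quantities $\kappa$ and $\mathrm dX/\mathrm d\phi=\ddot\phi$ can be varied independently. So $\mathcal E$ determines each $\psi_n$ as a one-form on the $(\phi,X)$ plane, first for $X>0$ and then for $X\le0$ by analyticity.

Writing $\psi_n=a_n\mathrm d\phi+b_n\mathrm dX$, we have

$$
b_n=-\tfrac12(n+2+2X\partial_X)(n+1+2X\partial_X)f_n . \tag{2.7}
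$$

Both operators are invertible, and $V=\rho(\phi,0)$. The one-forms therefore determine the theory, and the representation (2.3) is unique. In particular,

$$
f_n=0\quad\Longleftrightarrow\quad\psi_n\text{ vanishes along the curves of constant }\phi . \tag{2.8}
$$

## 3 The General Duality Transformation

### 3.1 The Duality Map

The three relations (1.1) are compatible precisely when [1]

$$
\mathrm d\chi=\Omega\,(\mathrm d\phi-2X\,\mathrm dG-G\,\mathrm dX). \tag{3.1}
$$

Treating $p_\mu=\partial_\mu\phi$ as an independent variable, this is the contact condition

$$
\mathrm d\tilde\phi-\tilde p_\mu\mathrm d\tilde x^\mu=\Omega\,(\mathrm d\phi-p_\mu\mathrm dx^\mu). \tag{3.2}
$$

We call a duality *normalised* if its functions are analytic near the origin, with $\chi(0,0)=0$ and $\Omega(0,0)=1$. Composition and inversion preserve (1.1) and (3.2), so the normalised dualities form a group.

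The dual theory is defined by $\tilde S[\tilde\phi]=S[\phi]$ up to boundary terms. We use the result of [1, §4.1] that $\tilde S$ is again of second order. It holds because $\mathrm dx^a$ and $\mathrm d\partial^a\phi$ are combinations of $\mathrm d\tilde x^a$, $\mathrm d\tilde\partial^a\tilde\phi$, $\mathrm d\tilde\phi\,\tilde\partial^a\tilde\phi$ and $\mathrm d\tilde X\,\tilde\partial^a\tilde\phi$, with analytic coefficients. A normalised duality is the identity at linear order, so it also preserves (2.4).

### 3.2 Solving the Integrability Condition

Define $W=\phi-2XG$. Then (3.1) becomes

$$
\mathrm dW=\Omega^{-1}\mathrm d\chi-G\,\mathrm dX .
$$

This is solved by regarding $W$ as a function of the *new* field $\chi=\tilde\phi$ and the *old* kinetic term $X$:

$$
\boxed{\ \phi=W-2XW_{,X},\qquad G=-W_{,X},\qquad \Omega=\frac1{W_{,\chi}},\qquad W(\chi,X)\ \text{arbitrary}.\ } \tag{3.3}
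$$

Since $\chi_{,\phi}=\Omega(1-2XG_{,\phi})$, the pair $(\chi,X)$ gives local coordinates wherever $\Omega\neq0$ and $2XG_{,\phi}\ne1$. The second condition always holds near $X=0$. In this region (3.3) is the general solution. Normalised dualities correspond one-to-one to analytic $W$ with $W(0,0)=0$ and $W_{,\chi}(0,0)=1$.

The Galileon duality is $W=\chi-\lambda X$, and the DBI duality is $W=\chi+\lambda(\sqrt{1-2X}-1)$. The exact solutions of [1] are those for which $W$ is affine in $\chi$.

Differentiating (3.3) and $\tilde X=X/W_{,\chi}^2$ also gives

$$
\mathrm d\tilde\phi\wedge\mathrm d\tilde X=\frac{W_{,\chi}-2XW_{,\chi X}}{W_{,\chi}^3}\,\mathrm d\chi\wedge\mathrm dX=\Omega^3\,\mathrm d\phi\wedge\mathrm dX . \tag{3.4}
$$

### 3.3 Action on the One-Forms

Evaluating (3.2) on a variation at fixed $x$ gives $(\delta\tilde\phi)(\tilde x)=\Omega\,\delta\phi(x)$. Equality of the varied actions then implies $\mathcal E\,\mathrm d^dx=\Omega\,\tilde{\mathcal E}\,\mathrm d^d\tilde x$.

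A Lorentz-invariant configuration with small $\kappa$ and $\ddot\phi$ is mapped to another one, with

$$
\tilde x=(1+G\kappa)\,x,\qquad\tilde\kappa=\frac{\Omega\kappa}{1+G\kappa},\qquad\frac{\mathrm d\tilde\phi}{\mathrm d\tilde\tau}=\Omega\,\dot\phi .
$$

Hence $\mathcal E\,\mathrm d\phi=(1+G\kappa)^{d-1}\tilde{\mathcal E}\,\mathrm d\tilde\phi$. Inserting (2.5) on both sides and comparing powers of $\kappa$, we obtain

$$
\psi_n=\sum_{j=0}^n\binom nj\,G^{\,n-j}\,\Omega^j\,\tilde\psi_j . \tag{3.5}
$$

This is the full action of a finite duality on the space of theories. Its first two cases are

$$
\tilde\rho=\rho,\qquad\Omega\,\tilde\psi_1=\psi_1+G\,\mathrm d\rho . \tag{3.6}
$$

## 4 Normal Form

We say that a theory is in *normal form* if $f_1=0$ and $f_0(\phi,0)=1$, that is,

$$
\mathcal L=X-V(\phi)+X^2q(\phi,X)+\sum_{n=2}^{d-1}f_n(\phi,X)\,\mathcal G_n . \tag{4.1}
$$

We now determine all normalised dualities that take a given theory to this form.

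### 4.1 Removing the Braiding Function

By (2.8) and (3.6), $\tilde f_1=0$ if and only if $\psi_1+G\,\mathrm d\rho$ vanishes along the curves of constant $\chi$. Let a prime denote $\partial_X$ at fixed $\chi$. Equation (3.3) gives $\phi'=G+2XG'$, so the condition is a pair of ordinary differential equations,

$$
\phi'=U,\qquad 2XG'=U-G,\qquad U(\phi,X,G)=-\frac{b_1+G\rho_{,X}}{a_1+G\rho_{,\phi}} . \tag{4.2}
$$

The denominator equals one at $\phi=X=0$.

This system is singular on the line $X=0$, which contains the vacuum. Set $Z=f_0(\phi,0)$ and $\beta=f_1(\phi,0)$. At points of that line,

$$
\psi_0=-V_{,\phi}\,\mathrm d\phi-Z\,\mathrm dX,\qquad\psi_1=Z\,\mathrm d\phi-3\beta\,\mathrm dX . \tag{4.3}
$$

A regular solution starting from $(\phi,G)=(\phi_0,G_0)$ must have $U=G_0$ there, which reads

$$
V_{,\phi}G_0^2+2ZG_0-3\beta=0 .
$$

At $\phi_0=0$ this equation has a single root, and that root is simple. Its continuation is

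$$
G_0=\frac{3\beta}{Z+\sqrt{\Delta_0}},\qquad\Delta_0=Z^2+3\beta V_{,\phi},\qquad Z+G_0V_{,\phi}=\sqrt{\Delta_0}. \tag{4.4}
$$

At the starting point we then have, for every theory and every $\phi_0$,

$$
U_{,G}=-\frac{\rho_{,X}+U\rho_{,\phi}}{a_1+G\rho_{,\phi}}=-\frac{Z+G_0V_{,\phi}}{Z+G_0V_{,\phi}}=-1 . \tag{4.5}
$$

The homogeneous perturbation of $G$ therefore behaves as $1/X$ and is excluded by regularity. In Appendix A we use (4.5) to prove that (4.2) has exactly one analytic solution with these initial values, and that it depends analytically on $\phi_0$.

### 4.2 Canonical Normalisation

It remains to choose the label $\chi(\phi_0)$ of each curve. Along $X=0$ we have $\mathrm d\chi=\Omega\,\mathrm d\phi_0$. Equations (3.6), (4.3) and (4.4) then give $\Omega^2\tilde Z=\sqrt{\Delta_0}$. The condition $\tilde Z=1$ has the unique normalised solution

$$
\chi=\int_0^{\phi_0}\big(Z^2+3\beta V_{,\phi}\big)^{1/4}\,\mathrm d\phi,\qquad\tilde V(\chi)=V(\phi_0). \tag{4.6}
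$$

Every step so far was forced, which proves uniqueness.

For existence, take the functions $\phi(\chi,X)$ and $G(\chi,X)$ just constructed and set $W=\phi-2XG$. By (4.2), $W_{,X}=\phi'-2G-2XG'=-G$. Also $W(\chi,0)=\phi_0(\chi)=\chi+O(\chi^2)$. Hence $W$ generates, through (3.3), a normalised duality with the required properties. We have shown:

$$
\boxed{\ \text{For every theory, exactly one normalised duality leads to a normal form (4.1).}\ }
$$

The construction is not confined to small fields. Suppose the Lagrangian is analytic near a compact interval $I\ni0$ of the line $X=0$, with $Z>0$ and $\Delta_0>0$ on $I$. Then the duality is analytic and invertible on a neighbourhood of $I$ in the $(\phi,X)$ plane.

### 4.3 Example of Shift-Symmetric Braiding

For $\mathcal L=P(X)+K(X)\Box\phi$, equations (2.2) and (2.6) give $a_1=P_{,X}$ and $b_1=-2(XK_{,X})_{,X}$. The system (4.2) reduces to $(XP_{,X}G)'=(XK_{,X})'$. Its regular solution gives

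$$
W=\chi-\int_0^X\frac{K_{,X}}{P_{,X}}\,\mathrm dX .
$$

For $P=X$ and $K=\lambda X$ we recover the familiar removal of the cubic Galileon by the Galileon duality [6, 9].

## 5 $S$-matrix and Completeness

### 5.1 From Amplitudes to Dualities

By the *tree-level $S$-matrix* we mean the mass, the three-point amplitude, and the tree amplitudes for the physical processes $2\to N-2$ with $N\ge4$. The three-point amplitude is a constant, namely the cubic vertex evaluated at $k_i^2=-m^2$ and $k_i\cdot k_j=m^2/2$. The other amplitudes are finite on a dense subset of the physical region, and we compare them there.

Our main result is that, for two theories in $d\geq3$, the following statements are equivalent.

1. They have the same normal form.
2. They are related by a normalised duality.
3. They are related by a formal redefinition $\tilde\phi=\phi+\sum_{k\ge2}\mathcal O_k$, where $\mathcal O_k$ is a local operator with $k$ fields and any finite number of derivatives.
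4. They have the same tree-level $S$-matrix.

The group property gives $1\Rightarrow2$. For $2\Rightarrow3$, solve $\tilde x=x+G\partial\phi$ by iteration and Taylor expand. The implication $3\Rightarrow4$ is the equivalence theorem [17]. These last two steps are the invariance established in [1].

To prove $4\Rightarrow1$, replace both theories by their normal forms, which does not change their amplitudes. The operators with $N\geq3$ fields in (4.1) are

$$
\phi^N\qquad\text{and}\qquad\phi^{\,N-2c-n}X^{c-1}\mathcal G_n,\quad\text{with}\quad(n=0,\ c\ge2)\ \ \text{or}\ \ (2\le n\le d-1,\ c\ge1). \tag{5.1}
$$

For $N=3$ only $\phi^3$ occurs, so the three-point amplitude fixes the cubic Lagrangian.

Now let $N\ge4$, and suppose the Lagrangians agree on all terms with fewer than $N$ fields. An $N$-point tree diagram with a propagator involves only those terms. The difference of the two $N$-point amplitudes is therefore the on-shell vertex of the difference of the $N$-field Lagrangians. In Appendix B we prove that the vertices of the operators (5.1) are linearly independent on the physical region. Hence the $N$-field terms agree too. By induction the Taylor series coincide, and by analyticity so do the normal forms.

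The duality in statement 2 is unique. Indeed, composing it with the normalising map of the second theory gives a normalising map of the first, and Section 4 showed that there is only one.

The proof also gives a statement at finite order: amplitudes agree up to $N$ points exactly when the normal forms agree up to $N$ fields. In $d=4$, counting (5.1) shows that precisely $N-3+\lfloor N/2\rfloor$ new physical couplings enter at $N$ points.

### 5.2 Duality Invariants

Some questions can be settled without solving (4.2). Define two functions $\Delta$ and $\gamma$ by

$$
\psi_0\wedge\psi_1=\Delta\,\mathrm d\phi\wedge\mathrm dX,\qquad\psi_0\wedge\psi_2=2\gamma\,\psi_0\wedge\psi_1 . \tag{5.2}
$$

By (4.3), $\Delta(\phi,0)=\Delta_0$. Thus $\Delta=1$ at the origin, and $\gamma$ is analytic there. Equations (3.4) and (3.5) give

$$
\Delta=\Omega^4\tilde\Delta,\qquad\gamma=G+\Omega\tilde\gamma .
$$

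Using $\tilde X=\Omega^2X$, equation (3.5) and the binomial theorem, we see that the following quantities are invariant under normalised dualities:

$$
\mathcal V=\rho-X\sqrt\Delta,\qquad\vartheta_n=\Delta^{-n/4}\sum_{j=0}^n\binom nj(-\gamma)^{n-j}\psi_j . \tag{5.3}
$$

They are obtained from (2.3) by differentiation and algebra alone.

In a normal form, $\psi_1=P_{,X}\mathrm d\phi$ and $\Delta=(XP_{,X}^2)_{,X}$. Expanding in $X$, we find for $j\ge2$ that

$$
P=X-V+c(\phi)X^j+O(X^{j+1})\quad\Longrightarrow\quad\mathcal V=V-(j-1)^2c(\phi)X^j+O(X^{j+1}). \tag{5.4}
$$

### 5.3 Recognising a Free Theory

A theory has the tree-level $S$-matrix of

- **(a)** a $P(\phi,X)$ model if and only if $\vartheta_2=\dots=\vartheta_{d-1}=0$;
- **(b)** a canonical scalar with a potential if and only if (a) holds and $\mathrm d\mathcal V\wedge\vartheta_1=0$;
- **(c)** a free scalar if and only if (a) holds and $\mathrm d\mathcal V\otimes\mathrm d\mathcal V=2m^2\,\mathcal V\,\vartheta_1\otimes\vartheta_1$.

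The conditions are invariant, so we may check them in the normal form. A $P(\phi,X)$ model is normalised by some $W=W(\chi)$ and so keeps its type, while a canonical scalar is already in normal form. By Section 5.1, it is enough to show that each condition characterises the corresponding normal forms.

For (a), if $f_n=0$ for all $n\ge1$, then $\psi_n=0$ for $n\ge2$ and $\gamma=0$, so the condition holds. Conversely, with $f_1=0$, the definition of $\gamma$ and the $\mathrm dX$ component of $\vartheta_2=0$ read

$$
2\Delta\gamma=\rho_{,\phi}(2+X\partial_X)h_2-X\rho_{,X}h_{2,\phi},\qquad(2+X\partial_X)h_2=-\gamma^2\rho_{,X}.
$$

Give $\phi$ weight one and $X$ weight two, and suppose that $h_2\neq0$ starts at weight $w$. By the first equation, $\gamma$ has weight at least $w+1$. The second then requires $w\ge2w+2$, which is impossible. So $h_2=0$ and $\gamma=0$. The conditions now say $\psi_n=0$ for $n\geq 2$, and (2.7) gives $f_n=0$.

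For (b), $\vartheta_1$ is now a non-zero multiple of $\mathrm d\phi$, so the condition is $\mathcal V_{,X}=0$. By (5.4) this holds exactly when $P=X-V$.

For (c), the $\mathrm dX\otimes\mathrm dX$ component gives $\mathcal V_{,X}=0$, so $P=X-V$. The remaining equation is $V_{,\phi}^2=2m^2V$. Its only solution obeying (2.4) is $V=\frac12m^2\phi^2$.

We can also list the theories in case (c). Up to total derivatives they are exactly

$$
\mathcal L=\det\!\big[\delta^\mu_\nu-\partial_\nu(W_{,X}\,\partial^\mu\phi)\big]\left(\frac{X}{W_{,\chi}^2}-\frac12m^2\chi^2\right), \tag{5.5}
$$

where $\chi(\phi,X)$ solves $\phi=W-2XW_{,X}$. Each occurs for exactly one normalised $W$.

### 5.4 Explicit Example

Take the massive cubic Galileon, $\mathcal L=X-\frac12m^2\phi^2+\lambda X\Box\phi$, for which $f_1=2\lambda/3$. Then

$$
\psi_0=-m^2\phi\,\mathrm d\phi-\mathrm dX,\qquad\psi_1=\mathrm d\phi-2\lambda\,\mathrm dX,\qquad\psi_2=2\lambda\,\mathrm d\phi,\qquad\Delta=1+2\lambda m^2\phi .
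$$

Equation (4.6) gives the potential of the normal form to all orders,

$$
\tilde V(\chi)=\frac{1}{8\lambda^2m^2}\Big[\big(1+\tfrac52\lambda m^2\chi\big)^{4/5}-1\Big]^2 .
$$

At the origin $G=\lambda$, so (3.5) gives $\tilde\psi_2=3\lambda^2\mathrm d\tilde X$ there, and $\tilde f_2(0,0)=-\lambda^2/2$. On the curve $\chi=0$ we have $\phi=\lambda X+O(X^2)$, so $\mathcal V=-\frac12\lambda^2m^2X^2+O(X^3)$. By (5.4), the normal form up to four fields is

$$
\tilde{\mathcal L}=\tilde X-\tfrac12m^2\chi^2+\tfrac14\lambda m^4\chi^3-\tfrac9{32}\lambda^2m^6\chi^4+\tfrac12\lambda^2m^2\tilde X^2-\tfrac12\lambda^2\tilde{\mathcal G}_2+\dots
$$

We can check this against Feynman diagrams. In the original theory, the cubic vertex with one leg off shell is $\frac\lambda2s(4m^2-s)$. In the normal form, the on-shell vertices of $\tilde X^2$ and $\tilde{\mathcal G}_2$ are $\frac12(s^2+t^2+u^2-4m^4)$ and $\frac32stu$. The two four-point amplitudes are the two sides of

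$$
\frac{\lambda^2}4\sum_{z=s,t,u}\frac{z^2(4m^2-z)^2}{m^2-z}=\frac{\lambda^2}4\Big[\sum_{z=s,t,u}\frac{9m^8}{m^2-z}-3stu+m^2(s^2+t^2+u^2)-31m^6\Big].
$$

They agree by polynomial division and $s+t+u=4m^2$.

## 6 Coupling to Gravity

### 6.1 Dropping the Integrability Condition

Following [1], take the vielbein $e^a$ and the spin connection $\omega^{ab}$ to be independent. Define $\Phi_a$ by $\Phi_ae^a=\mathrm d\phi$, and now let $X=-\frac12\Phi_a\Phi^a$. The gravitational family of [1, §6.3] is spanned, with coefficients depending on $(\phi,X)$, by the $d$-forms

$$
\epsilon\,e^i(D\Phi)^jR^r,\qquad\epsilon\,(\mathrm d\phi\,\Phi)\,e^i(D\Phi)^jR^r,\qquad\epsilon\,(\mathrm dX\,\Phi)\,e^i(D\Phi)^jR^r . \tag{6.1}
$$

Here $D$ and $R$ are the covariant derivative and curvature of $\omega$, and all Lorentz indices are contracted with $\epsilon$. It was shown there that the family is closed under $\tilde e=e+D(G\Phi)$ and $\tilde\omega=\omega$, subject to (3.1). By Section 3.2 this leaves one free function.

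Choose instead six arbitrary functions $\chi,\Omega,\alpha_1,\alpha_2,C_1,C_2$ of $(\phi,X)$, with $\Omega\ne0$. Set $\alpha=\alpha_1\mathrm d\phi+\alpha_2\mathrm dX$ and $Y^a=C_1e^a+C_2D\Phi^a$, and define

$$
\begin{gathered}
\tilde\phi=\chi,\qquad\tilde\Phi^a=\Omega\Phi^a,\qquad\tilde e^a=Ae^a+B\,D\Phi^a+\alpha\,\Phi^a,\\
\tilde\omega^{ab}=\omega^{ab}+\Phi^aY^b-\Phi^bY^a .
\end{gathered} \tag{6.2}
$$

The only consistency requirement is $\tilde\Phi_a\tilde e^a=\mathrm d\tilde\phi$. Since $\Phi_aD\Phi^a=-\mathrm dX$, it is solved algebraically:

$$
A=\chi_{,\phi}/\Omega+2X\alpha_1,\qquad B=-\chi_{,X}/\Omega-2X\alpha_2 . \tag{6.3}
$$

The duality of [1] is the case $A=1$, $B=G$, $\alpha=\mathrm dG$, $Y=0$. It is this restriction that turns (6.3) into the differential condition (3.1).

The case $\chi=\phi$, $\alpha_2=0$ contains the disformal transformations [18], written for vielbeins in [19]. With the torsion-free connection used in [19], their $X$-dependence generates terms outside the original basis of forms. Related transformations with higher derivatives, or with an independent symmetric connection, are studied in [20, 21].

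### 6.2 Invertibility

Let $y=\Phi_aY^a=C_1\mathrm d\phi-C_2\mathrm dX$. Direct substitution gives

$$
\begin{aligned}
\tilde D\tilde\Phi^a&=\Omega\,(D\Phi^a+2XY^a)+(\mathrm d\Omega+\Omega y)\,\Phi^a,\\
\tilde R^{ab}&=R^{ab}+2D\Phi^{[a}\wedge Y^{b]}+2X\,Y^a\wedge Y^b+2\Phi^{[a}\big(DY^{b]}+y\wedge Y^{b]}\big).
\end{aligned} \tag{6.4}
$$

Assume that $(\phi,X)\mapsto(\chi,\Omega^2X)$ is invertible and that $A(1+2XC_2)-2XBC_1\ne0$. Near a point with $X=0$, both follow from $\chi_{,\phi}\ne0$.

We can then solve (6.2) and the first line of (6.4) for $e$ and $D\Phi$. The result is linear in $\tilde e$, $\tilde D\tilde\Phi$, $\mathrm d\tilde\phi\,\tilde\Phi$ and $\mathrm d\tilde X\,\tilde\Phi$. The same is therefore true of $Y$, whose last two terms drop out of $\Phi^{[a}Y^{b]}$. So the inverse again has the form (6.2), and the same substitution shows that compositions do too. On configurations where both vielbeins are non-degenerate, (6.2) is a local redefinition with a local inverse.

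### 6.3 Closure

Insert (6.2) and (6.4) into the tilded version of (6.1), using

$$
DY^a=\mathrm dC_1\wedge e^a+\mathrm dC_2\wedge D\Phi^a+C_1\,De^a+C_2\,(R\cdot\Phi)^a,\qquad(R\cdot\Phi)^a=R^a{}_b\Phi^b .
$$

At most one undifferentiated $\Phi$ can be contracted with $\epsilon$. Hence only two kinds of term are not already in (6.1):

$$
\mathcal I=f\,\epsilon\,\Phi\,(R\cdot\Phi)\,e^i(D\Phi)^jR^r,\qquad\mathcal J=f\,\epsilon\,\Phi\,(De)\,e^i(D\Phi)^jR^r,
$$

with $f=f(\phi,X)$ and $i+j+2r=d-2$.

For the first, note that $\Phi\,e^i(D\Phi)^jR^{r+1}$ has $d+1$ Lorentz indices, so its total antisymmetrisation vanishes. Contract one index with $\Phi$ and the rest with $\epsilon$. The contractions on the curvatures give $\mathcal I$, with a coefficient proportional to $r+1$. Those on $\Phi$, $e$ and $D\Phi$ give $-2X$, $\mathrm d\phi$ and $-\mathrm dX$, and so produce the three forms (6.1). Thus $\mathcal I$ belongs to the family.

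For the second, expand the exact form $\mathrm d\big[f\,\epsilon\,\Phi\,e^{i+1}(D\Phi)^jR^r\big]$ using $D^2\Phi=R\cdot\Phi$ and $DR=0$. It consists of $\pm(i+1)\mathcal J$, terms of type $\mathcal I$, and terms in (6.1). Thus $\mathcal J$ belongs to the family up to a boundary term.

The gravitational family is therefore closed under all six-function transformations (6.2).

## 7 Discussion

The diffeomorphic scalar duality generates all tree-level equivalences between second-order scalar theories. The inequivalent theories are labelled, without redundancy, by the functions in (4.1). In four dimensions these are a potential and three functions of $(\phi,X)$. The table compares these results with those of [1].

| | de Rham and Tolley [1] | This work |
|---|---|---|
| Integrability condition | Perturbative solution; exact for $\Omega(X)$ | General solution (3.3) |
| Tree-level $S$-matrix | Dual theories agree | Theories agree if and only if dual, by a unique analytic map |
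| Space of theories | Closed under the duality | One normal form (4.1) per class |
| Free theories | A family of examples | All of them, (5.5), with a finite test |
| Einstein–Cartan family | One free function | Six free functions, (6.2) |

The completeness statement concerns a single scalar in Minkowski spacetime, analytic about a vacuum with a non-vanishing kinetic term. The duality it provides is local in field space. As in [1], it acts on a given configuration only where $\det(\partial\tilde x/\partial x)\ne0$.

Our proof uses only tree amplitudes. Equality of the full perturbative $S$-matrices therefore also implies duality. The reverse implication at loop level, up to local counterterms, is discussed in [1, §7].

Couplings to matter and gravity transform along with the scalar. Removing $f_1$ thus moves the effects of braiding into those couplings, and does not make braiding unobservable in cosmology. We have not shown that the transformations (6.2) exhaust the equivalences of the gravitational family, and that question remains open.

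## A Convergence of the Normalising Duality

Let $\phi_0$ range over a small complex neighbourhood of the interval $I$ of Section 4.2, which may be the single point $0$. Set

$$
u=\phi-\phi_0,\qquad g=G-G_0(\phi_0),\qquad\mathcal R=U-G+2g .
$$

By (4.4) and (4.5), $U$ and $\mathcal R$ are holomorphic near $u=g=X=0$, and $\mathcal R=\mathcal R_{,g}=0$ at that point.

The system (4.2) becomes $u'=U$ and $(Xg)'=\frac12\mathcal R$. For functions regular at $X=0$ with $u(0)=0$, it is equivalent to

$$
u(X)=X\int_0^1U\,\mathrm dt,\qquad g(X)=\frac12\int_0^1\mathcal R\,\mathrm dt, \tag{A.1}
$$

where the integrands are evaluated at $\big(u(tX),tX,g(tX)\big)$.

Choose $\delta>0$ so that $|\mathcal R_{,g}|\le\frac12$ for $|u|,|g|,|X|\le\delta$, uniformly in $\phi_0$. Let $C\ge1$ bound $U$, $\mathcal R$ and their first derivatives there. Consider pairs $(u,g)$ that are bounded and holomorphic in $\phi_0$ and in $|X|<r\le\delta$, and that vanish at $X=0$. They form a Banach space with norm

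$$
\|(u,g)\|=2C\sup|u|+\sup|g| .
$$

The right-hand side of (A.1) maps the closed ball of radius $\delta$ into this space. For two points of the ball with differences $(\hat u,\hat g)$, the images differ in norm by at most

$$
\big(rC+\tfrac14\big)\,2C\sup|\hat u|+\big(2rC^2+\tfrac14\big)\sup|\hat g| .
$$

For $r\le1/(8C^2)$ this is at most $\frac12\|(\hat u,\hat g)\|$. The image of zero has norm at most $r(2C^2+C/2)$, which is below $\delta/2$ for small $r$.

The map is therefore a contraction of the ball and has a unique fixed point. This fixed point is holomorphic in $(\phi_0,X)$, and it is real for real arguments by uniqueness. Any analytic solution with the same initial values lies in the ball once $r$ is small enough, so it coincides with the fixed point.

## B Independence of the On-Shell Vertices

The vertex of an $N$-field operator is the coefficient of $z_1\cdots z_N$ after substituting $\phi=\sum_iz_ie^{ik_i\cdot x}$. The physical region $K_N(m)$ consists of real momenta with $k_i^2=-m^2$ and $\sum_ik_i=0$, where $k_1,k_2$ are past-directed and the outgoing momenta $k_3,\dots,k_N$ are future-directed.

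The outgoing momenta may be chosen freely, provided their sum is timelike. The incoming pair is then fixed by a direction in the centre-of-mass frame. It depends continuously on that direction, on the outgoing momenta and on $m$. This justifies all the limits below.

Suppose that a non-trivial combination of the operators (5.1), with $N\geq4$, has a vertex vanishing on $K_N(m)$. We derive a contradiction.

**Reduction to one operator.** The operator labelled by $(c,n)$ has $2(c+n)$ derivatives and $M=2c+n\ge4$ differentiated fields. These two numbers determine $(c,n)$.

Rescaling all momenta and taking the high-energy limit shows that the part of the combination with the most derivatives has a vertex vanishing on $K_N(0)$. This part cannot be $\phi^N$, whose vertex is a non-zero constant.

Among its operators, take the one with the smallest $M$, and send $N-M$ outgoing momenta to zero. In every other operator at least one zero momentum falls on a differentiated field, so its vertex vanishes. We conclude that the vertex of a single operator $X^{c-1}\mathcal G_n$ vanishes on $K_M(0)$.

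**The case $n=0$.** The vertex of $X^c$ is a positive multiple of the sum over pairings of $\prod k_i\cdot k_j$. Each product contains every momentum once, and exactly two momenta are past-directed. If no two are parallel, every product is non-zero with sign $(-1)^c$. The vertex therefore does not vanish.

**The case $2\le n\le d-1$.** By (2.2) with $h=X^c$, the operator $X^{c-1}\mathcal G_n$ equals $\frac{n+2c}{2c}X^c\sigma_n$ up to a total derivative.

Write $2c-2$ of the outgoing momenta as $\varepsilon q_a$, divide the vertex of $X^c\sigma_n$ by $\varepsilon^{2c-2}$, and let $\varepsilon\to0$. Every field is differentiated, so the limit exists and is multilinear in the $q_a$. It vanishes for future-directed null $q_a$. These span Minkowski space, so it vanishes for all $q_a$.

Now set every $q_a$ equal to a timelike vector $v$. Up to a non-zero factor, the result is the $(n+2)$-point vertex of $X^c\sigma_n$ about the background $\phi=v\cdot x$. With $X_v=-\frac12v^2$, this is the vertex of

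$$
Q^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\;\sigma_n,\qquad Q^{\mu\nu}=-\tfrac c2X_v^{c-1}\eta^{\mu\nu}+\tfrac{c(c-1)}2X_v^{c-2}v^\mu v^\nu .
$$

By the Cauchy–Binet formula it equals $(-1)^{n+1}\Sigma$, where

$$
\Sigma=\sum_{i\ne j}Q(k_i,k_j)\,\Gamma_{ij} \tag{B.1}
$$

and $\Gamma_{ij}$ is the Gram determinant of the $n$ momenta other than $k_i$ and $k_j$. So $\Sigma$ must vanish on $K_{n+2}(0)$ for every timelike $v$.

Since $n\le d-1$, we can choose $n$ linearly independent outgoing momenta and an incoming direction outside their span. All the momenta then span an $(n+1)$-dimensional subspace $E$. It contains a timelike vector and is therefore non-degenerate. By momentum conservation, any $n+1$ of the momenta have the same Gram determinant $\Gamma\ne0$.

Let $\ell_1,\dots,\ell_{n+1}$ be the basis of $E$ dual to $k_1,\dots,k_{n+1}$, and put $\ell_{n+2}=0$. For each $j$, the basis dual to $\{k_i\}_{i\ne j}$ is $\{\ell_i-\ell_j\}_{i\ne j}$. The cofactor formula for the inverse Gram matrix then gives

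$$
\Gamma_{ij}=\Gamma\,(\ell_i-\ell_j)^2 .
$$

The right-hand side vanishes for $i=j$, so we may extend the sum (B.1) over all $i$ and $j$. The terms in $\ell_i^2$ and $\ell_j^2$ drop out by momentum conservation, leaving

$$
\Sigma=-2\Gamma\sum_{i,j}Q(k_i,k_j)\,\ell_i\cdot\ell_j=-2\Gamma\,\operatorname{tr}_EQ .
$$

Finally, choose $v\in E$. Then $\operatorname{tr}_E\eta=n+1$ and $\operatorname{tr}_E(vv)=-2X_v$, so

$$
\Sigma=c\,(n+2c-1)\,X_v^{c-1}\,\Gamma\ne0 .
$$

This is the required contradiction, and the vertices of (5.1) are linearly independent.

## References

[1] C. de Rham and A. J. Tolley, *Diffeomorphic Scalar Duality*, arXiv:2606.25154.

[2] G. W. Horndeski, Int. J. Theor. Phys. **10** (1974) 363.

[3] C. Deffayet, X. Gao, D. A. Steer and G. Zahariade, *From k-essence to generalised Galileons*, arXiv:1103.3260.

[4] A. Nicolis, R. Rattazzi and E. Trincherini, *The galileon as a local modification of gravity*, arXiv:0811.2197.

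[5] T. Curtright and D. Fairlie, *A Galileon Primer*, arXiv:1212.6972.

[6] C. de Rham, M. Fasiello and A. J. Tolley, *Galileon Duality*, arXiv:1308.2702.

[7] C. de Rham, L. Keltner and A. J. Tolley, *Generalized Galileon Duality*, arXiv:1403.3690.

[8] J. Chagoya and G. Tasinato, *A geometrical approach to degenerate scalar-tensor theories*, arXiv:1610.07980.

[9] K. Kampf and J. Novotný, *Unification of Galileon Dualities*, arXiv:1403.6813.

[10] A. R. Solomon and M. Trodden, *Higher-derivative operators and effective field theory for general scalar-tensor theories*, arXiv:1709.09695.

[11] B. Henning, X. Lu, T. Melia and H. Murayama, *Operator bases, S-matrices, and their partition functions*, arXiv:1706.08520.

[12] R. L. Bryant, P. A. Griffiths and D. A. Grossman, *Exterior Differential Systems and Euler-Lagrange Partial Differential Equations*, arXiv:math/0207039.

[13] M. Crisostomi, R. Klein and D. Roest, *Higher Derivative Field Theories: Degeneracy Conditions and Classes*, arXiv:1703.01623.

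[14] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, Springer (1989).

[15] E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley (1976).

[16] C. Deffayet, O. Pujolàs, I. Sawicki and A. Vikman, *Imperfect Dark Energy from Kinetic Gravity Braiding*, arXiv:1008.0048.

[17] J. S. R. Chisholm, Nucl. Phys. **26** (1961) 469; S. Kamefuchi, L. O'Raifeartaigh and A. Salam, Nucl. Phys. **28** (1961) 529.

[18] J. D. Bekenstein, *The relation between physical and gravitational geometry*, arXiv:gr-qc/9211017.

[19] J. M. Ezquiaga, J. García-Bellido and M. Zumalacárregui, *Field redefinitions in theories beyond Einstein gravity using the language of differential forms*, arXiv:1701.05476.

[20] K. Takahashi, H. Motohashi and M. Minamitsuji, *Invertible disformal transformations with higher derivatives*, arXiv:2111.11634.

[21] A. Kozak, *Disformal transformations in a Palatini extension of Horndeski's gravity*, arXiv:2603.08401.
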